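\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\triplet}{\mathcal{W}(p)}
\newcommand{\singlet}{\overline{M(1)}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Cyclic orbifolds of the triplet algebra]{A direct classification of irreducible modules for cyclic orbifolds of the triplet vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the orbifold vertex algebra $\triplet^{A_m}$ has exactly $2m^2p$ irreducible modules, for all $p\ge2$ and $m\ge1$. The proof needs no fusion rules, constant term identities or tensor categories. Its main tools are the formula for one lattice vertex operator and the nilpotency of charged zero modes. Independently, we give direct proofs of two fusion rules for the singlet vertex algebra: the simple current property for all $p$, and the product of typical modules for $p=2$.
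\end{abstract}

\maketitle

\section{Introduction}

A basic problem of orbifold theory is to find the irreducible modules for the fixed points $V^G$ of a finite group of automorphisms of a vertex operator algebra $V$. They are expected to occur in twisted $V$--modules. This is a theorem when $V^G$ is regular \cite{DRX}. Without rationality, results of this kind have been obtained through logarithmic tensor category theory \cite{McR,R}.

The cyclic orbifolds $\triplet^{A_m}$ of the triplet vertex algebra are a natural irrational test case. Adamovi\'c, Lin and Milas constructed $2m^2p$ irreducible modules and conjectured that there are no others \cite{ALM1}. They later reduced the conjecture to properties of certain constant terms \cite{ALM2}. Adamovi\'c and Milas \cite{AM3} showed that it also follows from a simple current conjecture for the singlet vertex algebra $\singlet$, and they treated the case $p=2$. For all $p$, the classification and the singlet fusion rules are due to Creutzig, McRae and Yang \cite{CMY1,CMY2}. Their proof first determines the generalized Verma $\singlet$--modules and constructs a tensor category containing all irreducible $\singlet$--modules, and then applies the theory of algebra extensions.

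The purpose of this paper is to prove the classification directly. As in \cite{AM3}, we restrict an irreducible module to $\singlet$ and show that its weight parameter $t$ lies in $\frac1m\Z$. We obtain this from the factor $(1+x)^{-mt}$ in a matrix element of $Y(e^{-m\alpha},x)$, which Zhu's relations force to be a rational function. A trace argument then shows that $t$ determines the module.

The paper is organized as follows. Section 2 contains the whole proof of the classification (Theorem \ref{main}). The other two sections are not needed for it. They show that the singlet fusion rules studied in \cite{AM3} can also be obtained within the usual free field realization. In Section 3 we prove the simple current property for all $p$. In Section 4 we compute the product of typical modules for $p=2$, using an automorphism in place of the deformed realization of \cite{AM3}.

\section{Classification of irreducible $\triplet^{A_m}$--modules: a free field approach}

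Fix integers $p\ge2$ and $m\ge1$, and let $\langle\alpha,\alpha\rangle=2p$. We equip the Heisenberg vertex algebra $M(1)=\C[\alpha(-1),\alpha(-2),\dots]$ with the conformal vector $\omega=\frac1{4p}\alpha(-1)^2\vac+\frac{p-1}{2p}\alpha(-2)\vac$. For $t\in\C$, the Fock module $\F_t=M(1)\otimes v_t$, where $v_t=e^{t\alpha/2p}$, has lowest weight
$$h_t=\frac{t(t-2p+2)}{4p}.$$
For $a\in\F_s$ we have the free field operator $Y(a,z):\F_t\to z^{st/2p}\F_{s+t}((z))$. It satisfies $Y(a,z)w\ne0$ whenever $a,w\ne0$ \cite[Proposition 11.9]{DL}. These operators make $V_{\Z\alpha}=\bigoplus_k\F_{2pk}$ a lattice vertex algebra. The triplet algebra $\triplet$ is the kernel of $e^{-\alpha/p}_0$ on $V_{\Z\alpha}$, and the singlet algebra is $\singlet=\triplet\cap M(1)$.

We use the following description of the irreducible singlet modules, from \cite{A,AM1} and \cite[Section 2]{CRW}. It is summarized in the background section \cite[Section 2.3]{CMY1}, and it involves neither orbifolds nor fusion rules.

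\begin{proposition}\label{known}
Each $\F_t$ has a unique irreducible $\singlet$--submodule $\M_t$, and $\M_t=\F_t$ for $t\notin\Z$. The modules $\M_t$, $t\in\C$, are pairwise inequivalent and exhaust the irreducible $\mathbb N$--graded $\singlet$--modules. The Zhu algebra of $\singlet$ is commutative. Moreover, $\triplet\cap\F_{2pk}=\M_{2pk}$ for $k\in\Z$.
\end{proposition}

From now on we write
$$V=\triplet^{A_m}=\triplet\cap V_{\Z m\alpha}=\bigoplus_{k\in\Z}V^k,\qquad V^k=\M_{2pmk},$$
and we call $k$ the \emph{charge}. Thus $V^0=\singlet$, and $F=e^{-m\alpha}\in V^{-1}$.

Modules are ordinary modules (see Remark \ref{weak}). We write $A\cdot B$ for the span of the coefficients of $Y(a,z)b$ with $a\in A$, $b\in B$. For any vector $w$ in a $V$--module, $V\cdot w$ is a submodule \cite[Proposition 4.5.6]{LL}.

Let $o(a)=a_{\wt a-1}$, extended linearly. On the top level $M(0)$ of an irreducible module $M$ we have Zhu's relations \cite[Section 2.1]{Z}:
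\begin{gather}
o(a)o(b)=o(a*b),\qquad a*b=\Res_x\frac{(1+x)^{\wt a}}{x}Y(a,x)b,\label{zhu1}\\
o\Big(\Res_x\frac{(1+x)^{\wt a}}{x^n}Y(a,x)b\Big)=0\qquad(n\ge2).\label{zhu2}
\end{gather}

We first construct the modules, by the grading argument of \cite{DM} (cf.\ \cite{ALM1}).

\begin{lemma}\label{construction}
For $t\in\frac1m\Z$, the space $L_t=\bigoplus_{k\in\Z}\M_{t+2pmk}$ is an irreducible $V$--module. We have $L_t\cong L_s$ if and only if $t-s\in2pm\Z$.
\end{lemma}

\begin{proof}
Since $mt\in\Z$, the space $\bigoplus_k\F_{t+2pmk}$ is a $V_{\Z m\alpha}$--module. Its $V$--submodule $X=V\cdot\M_t$ is the direct sum of the non-zero spaces $X^k=V^k\cdot\M_t\subset\F_{t+2pmk}$.

Let $0\ne u\in X^k$. Then $V^{-k}\cdot u$ is a non-zero subspace of $X^0=\M_t$, so $V\cdot u=X$. Comparing charges gives $V^0\cdot u=X^k$. Hence $X^k$ is an irreducible $V^0$--module, so $X^k=\M_{t+2pmk}$ and $X=L_t$.

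The $X^k$ are pairwise inequivalent. A non-zero submodule therefore contains one of them, and so it equals $X$. The last assertion follows by restriction to $V^0$.
\end{proof}

Define $\chi_t:M(1)\to\C$ by $o(a)v_t=\chi_t(a)v_t$. Only the term $\alpha(0)z^{-1}$ of $\alpha(z)$ contributes to this eigenvalue. Hence $\chi_t$ is the homomorphism of polynomial rings with $\chi_t(\alpha(-n))=(-1)^{n-1}t$.

\begin{lemma}\label{integrality}
Let $M$ be an irreducible $V$--module and $0\ne w\in M(0)$. Assume that $o(a)w=\chi_t(a)w$ for all $a\in V^0$. Then $mt\in\Z$.
\end{lemma}

\begin{proof}
Since $V=L_0$ is irreducible, $\vac\in V\cdot F$. Comparing charges and weights, we find a homogeneous $b\in V^1$ and $n\in\Z$ with $b_nF=\vac$. As $M(1)$ has no negative weights, skew-symmetry gives $F_nb=\pm\vac$. Therefore
$$G(x)=\chi_t\big(Y(F,x)b\big)\in\C((x))$$
is non-zero. The coefficients of $Y(F,x)b$ lie in $V^0$, so \eqref{zhu2}, applied to $w$, says that
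$$(1+x)^{\wt F}G(x)\in\C[x^{-1}].$$
Thus $G$ is a rational function.

On the other hand, the definition of the lattice vertex operator gives
$$Y(F,x)b=\exp\Big(-m\sum_{n>0}\frac{\alpha(-n)}{n}x^n\Big)B(x),\qquad B(x)\in M(1)[x,x^{-1}].$$
Applying the ring homomorphism $\chi_t$, we obtain
$$G(x)=(1+x)^{-mt}\,\chi_t(B(x)).$$
Here $\chi_t(B(x))$ is a Laurent polynomial, and it is non-zero because $G\neq0$. So $(1+x)^{-mt}$ is a rational function, which means that $mt\in\Z$.
\end{proof}

\begin{lemma}\label{nilpotent}
Let $M$ be an irreducible $V$--module and $a\in V^k$ with $k\ne0$. Then $o(a)$ is nilpotent on $M(0)$.
\end{lemma}

\begin{proof}
Suppose that the components of $a$ have weight at most $D$. The $n$--fold product $a*\dots*a$ lies in $V^{nk}$, and its components have weight at most $nD$. But all weights in $V^{nk}$ are at least $h_{2pmnk}$, which grows quadratically in $n$. So the product vanishes for large $n$, and \eqref{zhu1} applies.
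\end{proof}

\begin{lemma}\label{uniqueness}
Let $t\in\frac1m\Z$, and let $v$ span the top level of $\M_t$. Let $M$ be an irreducible $V$--module and $0\ne w\in M(0)$. Assume that each $o(a)$, $a\in V^0$, acts on $v$ and $w$ by the same scalar. Then $M\cong L_t$.
\end{lemma}

\begin{proof}
Suppose that $M\not\cong L_t$, and let $w_1,\dots,w_d$ be a basis of $M(0)$. By Schur's lemma and the density theorem, $(v,w_1,\dots,w_d)$ generates $L_t\oplus M^{\oplus d}$. In particular,
$$(0,w_1,\dots,w_d)\in V\cdot(v,w_1,\dots,w_d).$$
All the vectors involved have the same conformal weight, so only zero modes contribute. Thus there is $a\in V$ such that $o(a)v=0$ and $o(a)$ is the identity on $M(0)$.

Write $a=\sum_ka^k$ with $a^k\in V^k$. Since $o(a^k)v\in\M_{t+2pmk}$, we have $o(a^0)v=0$, and hence $o(a^0)w=0$. Therefore the operator
$$T=1-o(a^0)=\sum_{k\ne0}o(a^k)$$
on $M(0)$ fixes $w$. For $n\ge1$, relation \eqref{zhu1} gives $T^{n-1}=o(c)$ with $c\in V^0$, and so
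$$T^n=\sum_{k\ne0}o(c*a^k),\qquad c*a^k\in V^k.$$
By Lemma \ref{nilpotent}, every summand has trace zero. Hence ${\rm tr}\,T^n=0$ for all $n\ge1$, and $T$ is nilpotent. This contradicts $Tw=w$.
\end{proof}

\begin{theorem}\label{main}
For all $p\ge2$ and $m\ge1$, the vertex operator algebra $\triplet^{A_m}$ has exactly $2m^2p$ irreducible modules up to equivalence, namely
$$L_{i/m},\qquad 0\le i\le2m^2p-1.$$
\end{theorem}

\begin{proof}
These modules are irreducible and inequivalent by Lemma \ref{construction}. Let $M$ be any irreducible module. The operators $o(a)$, $a\in V^0$, commute on the finite-dimensional space $M(0)$, so they have a common eigenvector $w$. By Zhu's correspondence and Proposition \ref{known}, $\C w$ is isomorphic to the top level of some $\M_t$.

If $t\notin\Z$, this top level is $\C v_t$, and Lemma \ref{integrality} gives $mt\in\Z$. So $t\in\frac1m\Z$ in every case, and $M\cong L_t$ by Lemma \ref{uniqueness}. Finally, $L_t$ depends only on $t$ modulo $2pm\Z$.
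\end{proof}

\begin{remark}\label{weak}
It follows that the $2m^2p$ inequivalent modules of \cite{ALM1} form a complete list. Since $V$ is $C_2$--cofinite \cite{ALM1}, its irreducible weak modules are ordinary \cite{ABD}, so the theorem covers them as well.
\end{remark}

\begin{remark}
The factor $(1+x)^{-mt}$ already occurs in the constant terms of \cite{ALM2}. The proof of $C_2$--cofiniteness in \cite{ALM1} uses the analogous factor $e^{-mx}$ and the fact that it is not rational. Lemma \ref{integrality} transfers that idea to Zhu's algebra, where it makes the evaluation of constant terms unnecessary.
\end{remark}

\section{Fusion rules for $\singlet$: the simple currents}

The next theorem is the simple current conjecture of \cite{AM3}, whose module $\pi_j$ is our $\M_{-jp}$. For general $p$ it is contained in \cite{CMY1,CMY2}. Our proof inserts a pair of fields whose leading product is the vacuum, a device also used in \cite{R}.

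\begin{theorem}\label{SC}
Let $p\ge2$, $j\in\Z$ and $t\in\C$, and let $X$ be an irreducible $\singlet$--module. The space of intertwining operators of type $\binom{X}{\M_{jp}\ \M_t}$ is one-dimensional if $X\cong\M_{t+jp}$, and zero otherwise.
\end{theorem}

Call a series \emph{truncated} if it is a monomial, with complex exponents, times a power series. Binomials are expanded in non-negative powers of the second summand.

We recall the standard properties of free fields \cite{DL}. Let $a_i\in\F_{s_i}$, and choose $\mu_{ik}$ so that $x^{\mu_{ik}}Y(a_i,x)a_k$ is a power series. Then
$$\prod_{i<k}(z_i-z_k)^{\mu_{ik}}\,Y(a_1,z_1)\cdots Y(a_r,z_r)w$$
is truncated for $w\in\F_t$, and it is a power series for $w=\vac$. Moreover,
\begin{equation}\label{assoc}
\Big[(z_1-z_2)^{\mu_{12}}Y(a_1,z_1)Y(a_2,z_2)w\Big]_{z_1=z_2+x}=x^{\mu_{12}}\,Y(Y(a_1,x)a_2,z_2)w.
\end{equation}
Such a substitution is injective on truncated series. We also use that the doublet algebra $\bigoplus_j\M_{jp}$ is closed under $Y$ \cite{AM2}.

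\begin{proof}
Put $\pi^\pm=\M_{\pm jp}$ and $\gamma=j^2p/2$. By \eqref{assoc}, $\pi^\pm\cdot(\pi^\mp\cdot w)\subset\singlet\cdot w$. If $U$ is a non-zero submodule of $\pi^+\cdot\M_t$, it follows that $\pi^-\cdot U=\M_t$, and then that $\pi^+\cdot\M_t\subset U$. Hence
$$\pi^+\cdot\M_t=\M_{t+jp}.$$
So it suffices to show that every intertwining operator $\Y$ of the given type equals $g\circ Y$ for a homomorphism $g:\M_{t+jp}\to X$.

Since $\pi^+\cdot\pi^-=\singlet$, there are homogeneous $c\in\pi^+$ and $b\in\pi^-$, and $\nu\in\gamma+\Z$, with $x^\nu Y(c,x)b=\vac+O(x)$. Given $a\in\pi^+$ and $w\in\M_t$, take a large integer $N$ and set
\begin{align*}
P&=(z_1-z_2)^\nu(z_1-z_3)^{N-\gamma}(z_2-z_3)^{N+\gamma},\\
R(z_1,z_2,z_3)&=P\,Y(c,z_1)Y(b,z_2)Y(a,z_3)\vac,\\
\Phi(z_1,z_2,z_3)&=P\,\Y(c,z_1)Y(b,z_2)Y(a,z_3)w.
\end{align*}
Then $R$ is a power series, and \eqref{assoc} at $x=0$ gives $R(0,0,y)=y^{2N}e^{yL(-1)}a$. The powers of $z_2$ and $z_3$ in $\Phi$ are bounded below. We claim that $\Phi$ is truncated and that
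\begin{equation}\label{claim}
\Phi(z,z+y+x,z+y)=\Y\big(R(0,y+x,y),z\big)w.
\end{equation}

Define $e_{k,i}\in\singlet$, with finitely many $i$ for each $k\ge0$, by
$$(-y)^{\nu+N-\gamma}(1+x/y)^\nu\,x^{N+\gamma}Y(b,x)a=\sum_{k,i}e_{k,i}\,x^ky^i.$$
Applying \eqref{assoc} to $b$ and $a$, we get
\begin{equation}\label{expand}
\Phi(z_1,z_3+x,z_3)=\sum_{k,i}x^k(-z_1+z_3)^i\,\Y(c,z_1)Y(e_{k,i},z_3)w.
\end{equation}
The same formula holds with $R,Y,\vac$ in place of $\Phi,\Y,w$. In that formula, multiply the coefficient of $x^k$ by a large power of $z_3-z_1$, interchange the two fields, cancel the power, and set $z_1=0$. This gives
\begin{equation}\label{regular}
\sum_{k,i}x^ky^i\,Y(e_{k,i},y)c=R(0,y+x,y).
\end{equation}
For $e\in\singlet$ and $i\in\Z$, the Jacobi identity gives
\begin{multline*}
(z_3-z_1)^iY(e,z_3)\Y(c,z_1)-(-z_1+z_3)^i\Y(c,z_1)Y(e,z_3)\\
=\Res_y\,y^iz_1^{-1}\delta\Big(\frac{z_3-y}{z_1}\Big)\Y(Y(e,y)c,z_1).
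\end{multline*}
Take $e=e_{k,i}$ and sum over $i$. The residue vanishes, because \eqref{regular} has no negative powers of $y$. So \eqref{expand} becomes
$$\Phi(z_1,z_3+x,z_3)=\sum_{k,i}x^k(z_3-z_1)^i\,Y(e_{k,i},z_3)\Y(c,z_1)w.$$
Here the powers of $z_1$ are bounded below, so $\Phi$ is truncated. Multiply the coefficient of $x^k$ by a large power $(z_3-z_1)^n$, substitute $z_1=z$ and $z_3=z+y$, use associativity for $\Y$, and cancel $y^n$. By \eqref{regular}, the result is \eqref{claim}.

Setting $x=-y$ in \eqref{claim} yields $\Phi(z,z,z+y)=y^{2N}\Y(a,z+y)w$, that is,
$$\Phi(z,z,z_3)=(z-z_3)^{2N}\Y(a,z_3)w.$$
Now multiply $\Phi$ by $(z_1-z_3)^{\gamma-N}(z_2-z_3)^{-\gamma-N}$. Each coefficient of $z_3$ remains truncated in $z_1,z_2$. Therefore
$$g(u)=\Big[(z_1-z_2)^\nu\,\Y(c,z_1)Y(b,z_2)u\Big]_{z_1=z_2=z}$$
is defined on the coefficients $u$ of $Y(a,z_3)w$, and $g(Y(a,z_3)w)=\Y(a,z_3)w$. As $a$ and $w$ vary, these coefficients span $\M_{t+jp}$. So $g$ is a linear map $\M_{t+jp}\to X$, independent of $z$, with $\Y=g\circ Y$. The commutator formulas for $Y$ and $\Y$ show that $g$ is a homomorphism.
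\end{proof}

\section{Intertwining operators between typical $\singlet$--modules for $p=2$}

Let $p=2$, so that the central charge is $-2$. The algebra $\singlet$ is generated by $\omega$ and a primary vector $H$ of weight $3$ with $\chi_t(H)=\binom t3$. Every irreducible module is the irreducible quotient of some $\singlet\cdot v_t$ \cite{A}. For $t\notin\Z$, the module $\F_t$ is irreducible for the Virasoro algebra \cite{IK}.

Write $Y(H,z)=\sum_nH(n)z^{-n-3}$. With $u=t-1$, the eigenvalues of $L(0)$ and $H(0)$ on $v_t$ are $\Delta=(u^2-1)/8$ and $\frac43u\Delta$. For $t\notin\Z$ we have
\begin{align}
H(-1)v_t&=2uL(-1)v_t,\label{level1}\\
uH(-2)v_t&=4L(-1)^2v_t+16\Delta L(-2)v_t.\label{level2}
\end{align}
Indeed, by $[L(k),H(n)]=(2k-n)H(k+n)$, the difference of the two sides of each relation is killed by $L(1)$ and $L(2)$. Similarly, $H(1)=2uL(1)$ on the level one space $\C L(-1)v_t$. This last identity, applied to $\alpha(-1)v_t$, is polynomial in $t$, so it holds for all $t$.

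The following theorem is from \cite{AM3}. The upper bound below is a version of the calculation there, organized through Ward identities as in \cite{BW}.

\begin{theorem}
Let $t_1,t_2,t_1+t_2\notin\Z$, and let $X$ be an irreducible $\singlet$--module. The space of intertwining operators of type $\binom{X}{\F_{t_1}\ \F_{t_2}}$ is one-dimensional if $X\cong\F_{t_1+t_2}$ or $X\cong\F_{t_1+t_2-2}$, and zero otherwise.
\end{theorem}

\begin{proof}
\emph{Existence.} The free field operator has target $\F_{t_1+t_2}$. There is an automorphism $\Psi$ of $\singlet$ with $\Psi(\omega)=\omega$ and $\Psi(H)=-H$ \cite{ALM1}. Comparing top levels, we see that twisting by $\Psi$ turns $\F_t$ into $\F_{2-t}$ for $t\notin\Z$. It therefore turns the free field operator of type $\binom{\F_{4-t_1-t_2}}{\F_{2-t_1}\ \F_{2-t_2}}$ into a non-zero operator of type $\binom{\F_{t_1+t_2-2}}{\F_{t_1}\ \F_{t_2}}$.

\emph{Upper bound.} Let $X$ be the irreducible quotient of $\singlet\cdot v_{t_3}$, let $v'$ span $X(0)^*$, and attach $u_i,\Delta_i$ to $t_i$ as above. Both $\F_{t_1}$ and $\F_{t_2}$ are generated by their top levels under the Virasoro algebra. So an intertwining operator $\Y$ is determined by $\langle v',\Y(v_{t_2},1)v_{t_1}\rangle$, and the dimension is at most one. (We use skew-symmetry to interchange the inputs.) Suppose that this number is $1$. Then
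$$f(z)=\langle v',Y(H,z)\Y(v_{t_2},1)v_{t_1}\rangle=\frac{n_0+n_1z+n_2z^2+n_3z^3}{z^3(z-1)^3}$$
for some constants $n_i$.

The coefficient of $z^{-n-3}$ at $z=0$ is obtained by applying $H(n)$ to $v_{t_1}$, and at $z=\infty$ by applying it in $X$. By the Virasoro commutator formula, applying $L(-n)$ to $v_{t_1}$ gives the factor $\Delta_1+n\Delta_2-\Delta_3$, and applying $L(1)$ in $X$ gives $\Delta_3+\Delta_2-\Delta_1$. Put $\delta=\Delta_1-\Delta_2+\Delta_3$. By \eqref{level1} and $H(1)=2uL(1)$, the two leading coefficients at $0$ and at $\infty$ give
$$n_0=-\tfrac43u_1\Delta_1,\qquad n_1=2u_1\delta,\qquad n_2=-2u_3\delta,\qquad n_3=\tfrac43u_3\Delta_3.$$
The leading coefficient at $z=1$ gives $n_0+n_1+n_2+n_3=\frac43u_2\Delta_2$, which factors as
$$(u_3-u_1+2u_2)\big((u_3-u_1-u_2)^2-1\big)=0.$$
By skew-symmetry, the same equation holds with $u_1$ and $u_2$ interchanged.

Assume that $(u_3-u_1-u_2)^2\ne1$. Then $u_1=u_2=-u_3=:u$, and all $\Delta_i$ have a common value $\Delta$, which is non-zero since $t_1\notin\Z$. The coefficient of $z^{-1}$ at $z=0$ is $-(n_2+3n_1+6n_0)=0$. So \eqref{level2} gives
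$$0=4\Delta(\Delta+1)+32\Delta^2=\tfrac12\Delta(9u^2-1).$$
Thus $(u_3-u_1-u_2)^2=9u^2=1$, a contradiction. Hence $u_3=u_1+u_2\pm1$. This means that $t_3=t_1+t_2$ or $t_3=t_1+t_2-2$, and in both cases $X\cong\F_{t_3}$.
\end{proof}

\end{document}
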